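\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage,natbib,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gA}{\mathcal{A}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\gK}{\mathcal{K}}
\newcommand{\gX}{\mathcal{X}}
\newcommand{\va}{\bm{a}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Risk}{\mathfrak{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Offline congestion games: Minimax rates for three types of feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately a Nash equilibrium (NE) of a congestion game with $m$ players and $F$ facilities can be learned from $n$ offline samples, under the coverage assumptions of Jiang, Cui, Xiong, Fazel and Du.
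With facility-level feedback and a pure NE covered with coefficient $C$, the minimax gap is of order $F\min\{1,\sqrt{C\log(1+m\wedge C)/n}\}$. The previous bound was $\widetilde O(CF\sqrt{m/n})$.
If the covered NE may be mixed, a second term $FC\sqrt m/n$ appears, and we prove that it is necessary up to a power of $\log m$.
With agent-level or game-level feedback and a covered pure NE, the minimax gap is of order $F\min\{1,\sqrt{\kappa\log(1+m\wedge(\kappa/F))/n}\}$, where $\kappa=m/C_{\rm agent}$ or $\kappa=m^2/C_{\rm game}$ lies between a universal constant and $n$.
For a mixed NE and $\kappa\ge F$, the same rate holds up to the square root of a logarithm.
Our algorithms know neither the exploration policy nor the coverage coefficient.
\end{abstract}

\section{Introduction}

In a congestion game \citep{rosenthal}, every player picks a set of facilities, and the reward of a facility depends on its number of users. Traffic routing is the standard example. A player may have exponentially many actions, so guarantees for offline learning in general-sum games \citep{cuidub} say little about these games.

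\citet{jiang} removed this obstacle. They distinguished three types of data, according to whether rewards are recorded per facility, per player, or only in total. For each type they gave a coverage assumption under which polynomially many samples suffice to find an approximate Nash equilibrium (NE), and they showed that the assumption for one type does not suffice for the next. Their negative results concern learnability with unlimited data. To our knowledge, their rates have been neither improved nor matched by finite-sample lower bounds. This leaves the following question.
\begin{center}
\emph{Under each type of feedback, what is the smallest Nash gap that $n$ offline samples can guarantee?}
\end{center}

\subsection{Main Contributions}

Table~\ref{tab} summarizes our answer. We write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants only.

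\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{l|c|c}
\toprule
Feedback & Stated in \citet{jiang} & Minimax rate, covered pure NE\\
\midrule
Facility-level & $CF\sqrt{\frac mn}\,\log(emF)$ & $F\sqrt{\frac Cn\log(1+m\wedge C)}$\\
Agent-level & $mF\sqrt{\frac{\log(1+n)}{Cn}}$ \ (unit noise) & $F\sqrt{\frac m{Cn}\log\left(1+m\wedge\frac m{CF}\right)}$\\
Game-level & $mF\sqrt{\frac{\log(1+mn)}{Cn}}$ \ (unit noise) & $F\sqrt{\frac{m^2}{Cn}\log\left(1+m\wedge\frac{m^2}{CF}\right)}$\\
\bottomrule
\end{tabular}
\caption{Nash gap at constant confidence, before truncation at the trivial order $F$. In the three rows, $C$ stands for $C_{\rm facility}$, $C_{\rm agent}$ and $C_{\rm game}$. Good coverage means small $C$ in the first row and large $C$ in the others.}
\label{tab}
\end{table}

\noindent\textbf{1. Facility-level feedback.}
Theorems~\ref{thm:faclower} and~\ref{thm:facupper} match up to a constant, logarithm included, when the covered NE is pure. The gap is then bounded independently of the number of players. For a mixed NE they match up to a constant when $n\ge Cm$, which includes every $n$ for which the earlier bound is nontrivial. For smaller $n$ they match up to a power of $\log m$, and they show that a polynomial dependence on $m$ is unavoidable.

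\noindent\textbf{2. Agent-level and game-level feedback.}
Theorems~\ref{thm:linlower} and~\ref{thm:linupper} match up to a constant when the covered NE is pure. For a mixed NE, the upper bounds in the last two rows hold with the logarithm replaced by $m\wedge\log(emn)$. We do not determine the exact rate in that case.

\noindent\textbf{3. The role of noise.}
Lemmas 3 and 5 of \citet{jiang} use a confidence ellipsoid for $1$-sub-Gaussian regression noise. In the model, however, an observation is a sum of many facility rewards, and players share these rewards. Our upper bound holds at any noise level $\tau\ge1$. At $\tau=1$ it improves both earlier bounds by a factor $m\sqrt F$, up to logarithms. The last column of Table~\ref{tab} uses the larger noise level that the model produces.

\subsection{Motivating Examples}

\begin{example}[\textbf{Traffic near equilibrium}]
Suppose that the recorded load of every road is uniform on the values within one of its load at a pure NE. Then $C_{\rm facility}\le3$. We show that $O(F^2/\varepsilon^2)$ days of road-by-road data give an $\varepsilon$-approximate NE, however many drivers there are. The earlier guarantee asks for a number of days that grows at least linearly in the number of drivers.
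\end{example}

\begin{example}[\textbf{Shared delays}]
Suppose that $m$ drivers take the same route of $F$ roads and report only their travel times. The $m$ reports are copies of one number, whose variance can be of order $F$. Treating them as independent observations of unit variance overstates their information by a factor $mF$.
\end{example}

\subsection{Related Work}

\paragraph{Potential Games and Congestion Games.}
The model and all three coverage assumptions are due to \citet{jiang}. Online learning from bandit feedback was studied by \citet{cuionline}, among others. \citet{cohen} gives analogous offline guarantees for coalition formation. \citet{chenzhang} obtain $\widetilde O(1/n)$ rates in offline potential games for a KL-regularized gap, under coverage of a reference policy. Both their objective and their assumption differ from those considered here.

\paragraph{Offline Bandits and Reinforcement Learning.}
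Pessimism under partial coverage has been analyzed for tabular \citep{rashidinejad}, linear \citep{jin,lima} and combinatorial \citep{liu} problems with one agent. For games, \citet{cuidua} identified unilateral coverage. \citet{cuidub} introduced surrogate minimization with a bonus that depends on the whole policy, and we use both ideas.

\paragraph{Statistical Tools.}
Our facility-level bonus uses a scale-dependent logarithm in the spirit of \citet{dumbgen}. \citet{ma} showed that an unknown behavior policy makes it harder to evaluate a policy of large support. We prove an analogue for equilibria by moment matching, as in \citet{wuyang}. We count lattice points through Gaussian sums, as in \citet{mazo}. The Fourier sparsity of Poisson binomial laws, which we use for mixed policies, is due to \citet{dks}.

\section{Preliminary}

\subsection{Congestion Game}

There are $m$ players and a set $\gF$ of $F$ facilities. Player $i$ has a known action set $\gA_i\subseteq2^{\gF}$. The \emph{load} $n^f(\va)$ is the number of players using $f$ in the joint action $\va$. At load $k\in[m]$, facility $f$ draws a reward in $[-1,1]$ with unknown mean $\theta_f(k)$ and pays it to each of its users. Given the joint actions, the draws are independent across facilities and rounds.

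We view $\theta$ as a vector in $\R^{\gF\times[m]}$. Let $A_i(\va)$ be the indicator vector of $\{(f,n^f(\va)):f\in a_i\}$, so that player $i$ has mean reward $\ip{A_i(\va)}\theta$. For a product policy $\pi$ and $b\in\gA_i$, put
\[
x_i(b,\pi)=\E_{\va_{-i}\sim\pi_{-i}}A_i(b,\va_{-i}).
\]
The $f$-block of this vector is zero if $f\notin b$. Otherwise it is the law $q_f^{i,\pi}$ of $1+\sum_{j\ne i}\bm 1\{f\in a_j\}$. We call the law of one plus a sum of $m-1$ independent Bernoulli variables a \emph{load law}. The Nash gap is
\[
\Gap_\theta(\pi)=\max_{i}\Big[\max_{b\in\gA_i}\ip{x_i(b,\pi)}\theta-\E_{b\sim\pi_i}\ip{x_i(b,\pi)}\theta\Big].
\]
We omit the subscript for the true $\theta$. Then $0\le\Gap\le2F$, and an NE is a product policy of gap zero. A policy is \emph{pure} if no player randomizes.

\subsection{Offline Matrix Game}

The dataset contains joint actions $\va^1,\dots,\va^n$. For each round it also contains the reward of every used facility (\emph{facility-level feedback}), the reward of every player (\emph{agent-level feedback}), or the sum of the players' rewards (\emph{game-level feedback}).

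\noindent\textbf{Surrogate Minimization.}
All our upper bounds use Algorithm~\ref{alg}, a variant of the method of \citet{cuidub}. Our bonuses are lower semicontinuous, so the minimum is attained. We make no claim about running time.

\begin{algorithm}[ht]
\caption{Surrogate minimization with a policy bonus}\label{alg}
\begin{algorithmic}[1]
\State From the data, form an estimate $\widehat\theta$ and a bonus $B(\pi)\in[0,\infty]$.
\State \textbf{return} a product policy $\widehat\pi$ minimizing $\Psi(\pi)=\Gap_{\widehat\theta}(\pi)+B(\pi)$.
\end{algorithmic}
\end{algorithm}

Since the empirical gap is nonnegative, the bonus only has to be valid up to a random factor.

\begin{lemma}\label{lem:surrogate}
Suppose that $Z\ge1$ and $|\ip{x_i(b,\pi)}{\widehat\theta-\theta}|\le ZB(\pi)$ for all $i,b,\pi$. Then $\Gap(\pi)\le2Z\Psi(\pi)$ for every $\pi$, and $\Psi(\pi^*)\le3ZB(\pi^*)$ for every NE $\pi^*$. In particular, $\Gap(\widehat\pi)\le6Z^2B(\pi^*)$.
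\end{lemma}
\begin{proof}
Use $|\Gap_{\widehat\theta}-\Gap|\le2ZB$, $\Gap_{\widehat\theta}\ge0$ and $\Psi(\widehat\pi)\le\Psi(\pi^*)$.
\end{proof}

\section{Offline Congestion Game with Facility-level Feedback}\label{sec:fac}

Here the joint actions are drawn independently from an unknown, possibly correlated, exploration policy $\rho$. Let $d_f^\rho(k)$ be the probability under $\rho$ that $f$ has load $k$. The following combines Assumption 2 and Definition 4 of \citet{jiang}, with $C=C_{\rm facility}$.

\begin{assumption}[One-Unit Deviation]\label{as:fac}
Some NE $\pi^*$ satisfies $d_f^{\pi_i,\pi^*_{-i}}(k)\le Cd_f^\rho(k)$ for all $i,\pi_i,f$ and $0\le k\le m$.
\end{assumption}

For given $m,F,n,C$, let $\Risk_{\rm fac}$ be the infimum over algorithms of the worst expected gap over games and exploration policies satisfying this assumption. Define $\Risk_{\rm fac}^{\rm pure}\le\Risk_{\rm fac}$ by requiring $\pi^*$ to be pure.

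\begin{theorem}\label{thm:faclower}
There is a universal constant $c_0$ such that, for all $m,F,n\ge1$,
\begin{align}
\Risk_{\rm fac}^{\rm pure}&\gtrsim F\min\Big\{1,\sqrt{C\log(1+m\wedge C)/n}\Big\}&&\text{if }C\ge2,\label{eq:lowa}\\
\Risk_{\rm fac}&\gtrsim\frac F{\log^8(em)}\min\Big\{1,\frac{C\sqrt m}n\Big\}&&\text{if }C\ge c_0.\label{eq:lowb}
\end{align}
\end{theorem}

We prove \eqref{eq:lowa} here and \eqref{eq:lowb} in Appendix~\ref{app:mixedlower}. The difficulty is that the learner may output any approximate NE, not only the covered one. We close off the alternatives by hiding the rewards at high loads.

Consider one facility with mean rewards $\vartheta\in[-1,1]^m$, which player $i$ uses with probability $p_i$ and otherwise stays out. Let $q^i$ be her load law and $u_i=\ip{q^i}\vartheta$. Her gain from a best response is $(1-p_i)(u_i\vee0)+p_i((-u_i)\vee0)$. Let $R(p,\vartheta)$ be the average of these gains.

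\begin{lemma}\label{lem:barrier}
For every $p$ there is a probability vector $\omega$ on $[m]$ with the following property. If $\vartheta^+,\vartheta^-$ agree on $k\le m/2$, and $\vartheta^\pm(k)=\pm1$ for $k>m/2$, then $R(p,\vartheta^+)+R(p,\vartheta^-)\ge\ip\omega{\vartheta^+}/8$.
\end{lemma}
\begin{proof}
Let $o=m^{-1}\sum_i(1-p_i)$. If $o\ge1/8$, take $\omega=(mo)^{-1}\sum_i(1-p_i)q^i$. Then $R(p,\vartheta^+)\ge o\,(\ip\omega{\vartheta^+}\vee0)$. If $o<1/8$, Markov's inequality for the number of absent players shows that each $q^i$ puts mass at most $1/4$ on $k\le m/2$. Under $\vartheta^-$ we then have $u_i\le-1/2$ for all $i$. Hence $R(p,\vartheta^-)\ge7/16$, and any $\omega$ works.
\end{proof}

Fix $0<\epsilon\le1/2$ and let rewards take values in $\{-1,1\}$. We use two priors. Each has a hidden index $J$, uniform on $K$ values, and a set $\gK$ of loads that will be recorded.
\begin{itemize}
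\item \textbf{Search prior} ($2\le K\le m/8$). Let $k_0=\lfloor m/2\rfloor$, $J\in\{k_0-K+1,\dots,k_0\}$ and $\gK=\{k_0-K-1,\dots,k_0\}$. Set $\vartheta(J)=0$, and $\vartheta(k)=\epsilon$ for all other $k\le k_0$. Above $k_0$, let $\vartheta$ equal a single independent uniform sign. Having $J-1$ users is a pure NE, and its deviations have loads in $\gK$.
\item \textbf{Sign prior} ($K=2$). Only player 1 is active, and the others have the single action $\varnothing$. Let $J\in\{-1,1\}$, $\vartheta(1)=J\epsilon$ and $\gK=\{1\}$.
\end{itemize}
Now form $M$ disjoint blocks of $D$ facilities each. Active players may choose any union of blocks. Block $u$ receives an independent draw from the prior, with index $J_u$, and its facilities share the resulting means.

\begin{lemma}\label{lem:fano}
Suppose that the recorded joint actions are independent of these draws and have all loads in $\gK\cup\{0\}$. If the mutual information satisfies $I(J_u;\mathrm{data})\le\frac13\log K$ for each $u$, then every algorithm has $\E\Gap\ge MD\epsilon/160$.
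\end{lemma}
\begin{proof}
By Fano's inequality, every guess of $J_u$ is wrong with probability at least $1/10$. Indeed, the binary entropy of $1/10$ is below $0.47\log2$, and $0.47+0.1<2/3$. The gap is at least the average gain of the active players, and gains add over blocks.

For the search prior, the sign above $k_0$ is independent of the data and of $J_u$. Averaging Lemma~\ref{lem:barrier} over it shows that block $u$ contributes at least $D\epsilon\,\E[1-\omega(J_u)]/16$. This is at least $D\epsilon/160$, since sampling from $\omega$ is a guess of $J_u$. For the sign prior, the contribution is $D\epsilon$ times the probability that player 1 makes the wrong choice on block $u$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lowa}]
Take $M=F$ and $D=1$. Use the search prior with $K=\lfloor(m\wedge C)/8\rfloor$ if $m\wedge C\ge16$, and the sign prior otherwise. For each $k\in\gK$, let $\rho$ give probability $1/C$ to the joint action in which players $1,\dots,k$ use every facility and the others use none. Put the remaining mass on the empty joint action. Assumption~\ref{as:fac} then holds with a pure NE.

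Compare the data with a reference model in which facility $u$ has mean $\epsilon$ throughout $\gK$. The means differ at no more than one recorded load, and by at most $2\epsilon$. Each sample at that load has KL divergence at most $4\epsilon^2/(1-\epsilon^2)\le6\epsilon^2$ from the reference. Hence $I(J_u;\mathrm{data})\le6n\epsilon^2/C$. Apply Lemma~\ref{lem:fano} with $\epsilon^2=\frac14\wedge\frac{C\log K}{18n}$, and note that $\log K\asymp\log(1+m\wedge C)$.
\end{proof}

We turn to the algorithm. Let $N_f(k)$ count the rounds in which $f$ has load $k$. Let $\widehat\theta_f(k)$ be the average reward of $f$ in those rounds, or zero if there are none. Put $\ell(v)=\log(e+m\wedge v)$. For $q\in\R_+^m$, define
\[
v_f(q)=1+n\|q\|_\infty^{1/2}\sum_{k=1}^m\frac{q(k)^{3/2}}{N_f(k)\vee1},\qquad
\mu_f(q)=\sum_{k:N_f(k)=0}q(k).
\]
The first quantity acts as an empirical coverage coefficient, and the second is the unobserved mass. The bonus is
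\begin{equation}\label{eq:facbonus}
B(\pi)=\Big(F\sum_{f}\ \max_{i:\,f\in\bigcup\gA_i}\beta_f(q_f^{i,\pi})^2\Big)^{1/2},\qquad
\beta_f(q)=\sqrt{\frac{v_f(q)\,\ell(v_f(q))}n}+\mu_f(q),
\end{equation}
where an empty maximum is zero.

\begin{theorem}\label{thm:facupper}
Let Assumption~\ref{as:fac} hold, and let $m_*\le m$ be the number of players who randomize in $\pi^*$. Algorithm~\ref{alg} with bonus \eqref{eq:facbonus} satisfies
\[
\E\Gap(\widehat\pi)\lesssim F\min\bigg\{1,\ \sqrt{\frac{C\log(1+m\wedge C)}n}+\frac{C\sqrt{m_*}}n\bigg\}.
\]
A median version of the algorithm satisfies the same bound with probability $1-\delta$, with $n$ replaced by $n/\log(e/\delta)$.
\end{theorem}

The proof is in Appendix~\ref{app:fac}. Its main step shows that the well-covered load laws fall into only $O(C)$ classes of location and scale, whatever the value of $m$.

\section{Offline Congestion Game with Agent-level Feedback}\label{sec:agent}

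The arguments of this section also apply to game-level feedback, so we give them for both. Put $\nu=1$ for agent-level feedback, and let $X_t$ be the matrix with rows $A_i(\va^t)^\top$. Put $\nu=2$ for game-level feedback, and let $X_t$ be the single row $\sum_iA_i(\va^t)^\top$. Round $t$ reveals $y_t=X_t\theta+\eta_t$, where $\eta_t$ is centered noise. Let $G=\sum_tX_t^\top X_t$.

\begin{assumption}[Covariance Domination]\label{as:lin}
Some NE $\pi^*$ satisfies, for all $i$ and $\pi_i$,
\[
G\succeq nC\,\E_{\va\sim(\pi_i,\pi^*_{-i})}\big[A_i(\va)A_i(\va)^\top\big].
\]
\end{assumption}

For $\nu=1$ this is Assumption 3 of \citet{jiang} with $C=C_{\rm agent}$. For $\nu=2$ it is their Assumption 4 with $C=C_{\rm game}$. It concerns the realized joint actions, so we condition on them. Accordingly, $\Risk_\nu$ denotes the minimax expected gap over games and lists $\va^1,\dots,\va^n$ satisfying the assumption, and $\Risk_\nu^{\rm pure}$ requires $\pi^*$ to be pure. Define
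\[
\kappa=\frac{m^\nu}C,\qquad H(\kappa)=F\log\Big(1+m\wedge\frac\kappa F\Big),\qquad H_{\rm mix}=F\big(m\wedge\log(emn)\big).
\]
Lemma~\ref{lem:rank} shows that $\kappa$ is at least the dimension spanned by the indicator vectors of all actions. We may therefore assume $\kappa\ge1$, and $\kappa\ge F$ holds automatically when the actions span $\R^\gF$.

\subsection{Impossibility Result}

\begin{theorem}\label{thm:linlower}
For $\nu\in\{1,2\}$, all $m,F\ge1$ and $n\ge\kappa\ge4100$,
\[
\Risk_\nu^{\rm pure}\gtrsim\min\Big\{F,\sqrt{F\kappa H(\kappa)/n}\Big\}.
\]
\end{theorem}

We first bound the information that survives when rewards are added together.

\begin{lemma}\label{lem:sum}
Let $Q$ be the law of a sum of $S$ independent signs of mean $\epsilon\in(0,1/2]$. Let $P$ be its law after the means of $D$ of the signs are changed to $a\in[-\epsilon,\epsilon]$. Then $\mathrm{KL}(P\|Q)\le6\epsilon^2D^2/S$.
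\end{lemma}
\begin{proof}
Let $\chi_1,\dots,\chi_S$ be the original signs, standardized, and put $\gamma=(a-\epsilon)/\sqrt{1-\epsilon^2}$. The likelihood ratio of the full vector is $\prod_{j\le D}(1+\gamma\chi_j)$. Conditioning on the sum symmetrizes it, so
\[
\frac{dP}{dQ}=\sum_{l=0}^D\gamma^l\binom Dl\binom Sl^{-1}\sum_{|I|=l}\prod_{j\in I}\chi_j.
\]
The products are orthonormal. The second moment of this ratio is therefore $\sum_l\gamma^{2l}\binom Dl^2/\binom Sl\le(1+\gamma^2D/S)^D$. Its logarithm bounds the KL divergence, and $\gamma^2\le6\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linlower}]
Let $M$ be the largest number of the form $2^l-1$ not exceeding $F\wedge(\kappa/4100)$, and let $D=\lfloor F/M\rfloor$. Use the block game of Section~\ref{sec:fac}. Take the sign prior if $m<16$, and otherwise the search prior with $K=\lfloor\frac m8\wedge\frac\kappa{2050M}\rfloor$. In both cases $\min\gK\ge m/16$ and $|\gK|\le\kappa/(1025M)$.

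Moreover, $M\log K\gtrsim H(\kappa)$. If $\kappa\le4100F$, this follows from $M\gtrsim\kappa\ge H(\kappa)$. Otherwise it follows from $M\asymp F$, $K\ge2$ and $K\gtrsim m\wedge(\kappa/F)$.

\emph{The data.} Index the blocks by the nonzero $u\in\mathbb F_2^l$. For nonzero $v\in\mathbb F_2^l$, let $b_v$ be the union of the blocks with $u\cdot v=1$. Each $b_v$ contains $M'=(M+1)/2$ blocks, and each block lies in $M'$ of these actions. As vectors in $\R^M$,
\[
\sum_vb_vb_v^\top=\tfrac{M+1}4(I+\bm1\bm1^\top)\succeq\tfrac M4I.
\]
For every $v$ and every $k\in\gK$, record $T=\lceil1024n/\kappa\rceil\le1025n/\kappa$ rounds in which players $1,\dots,k$ choose $b_v$ and the others choose $\varnothing$. This takes at most $n$ rounds. All remaining rounds are empty.

\emph{Coverage.} Let $e_{u,k}$ be the indicator of $\{(f,k):f\text{ in block }u\}$. The feature vector $x$ of a pure deviation from the pure NE is a sum of at most $M$ distinct vectors $e_{u,k}$ with $k\in\gK$. By Cauchy--Schwarz,
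\[
G\succeq T\Big(\frac m{16}\Big)^\nu\frac M4\sum_{u}\sum_{k\in\gK}e_{u,k}e_{u,k}^\top\succeq\frac{Tm^\nu}{1024}xx^\top\succeq nCxx^\top.
\]
Averaging over deviations gives Assumption~\ref{as:lin}.

\emph{Information.} Under either feedback, a round reveals only the sum of the facility rewards in $b_v$. Fix $u$ and disclose the indices of all other blocks. In each round, also disclose the rewards of those other blocks whose mean in that round is not $\epsilon$.

Compare with the reference model in which block $u$ has mean $\epsilon$ throughout $\gK$. At most $TM'$ rounds have a different law. In each of them the undisclosed sum has $D(1+Y)$ terms, where $Y$ counts the other blocks of mean $\epsilon$ in the action. Under the prior, $Y$ stochastically dominates $\mathrm{Bin}(M'-1,1/2)$, so $\E(1+Y)^{-1}\le2/M'$. Lemma~\ref{lem:sum} gives $I(J_u;\mathrm{data})\le12TD\epsilon^2$.

Take $\epsilon^2=\frac14\wedge\frac{\log K}{36TD}$ in Lemma~\ref{lem:fano}. Since $F/2\le MD\le F$, the expected gap is at least a constant times $\min\{F,\sqrt{F\kappa M\log K/n}\}$.
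\end{proof}

\subsection{Solution via Linear Bandit}

We call $\tau\ge1$ a \emph{noise level} if $\E e^{\ip u{\eta_t}}\le e^{\tau^2\|u\|^2/2}$ for all $u$ and $t$. In our model, $\eta_t$ is $X_t$ applied to a vector of independent centered rewards, and $\|X_t\|_{\rm F}^2\le m^\nu F$. By Hoeffding's lemma, $\tau=\sqrt{m^\nu F}$ is always valid. We use the ridge estimator
\[
\widehat\theta=W^{-1}\sum_tX_t^\top y_t,\qquad W=G+\frac I{mF}.
\]
Put $\Sigma=G/(nm^\nu)$. Let $\kappa(\pi)$ be the least $c\ge1$ such that $x_i(b,\pi)x_i(b,\pi)^\top\preceq c\Sigma$ for all $i$ and $b\in\gA_i$, or $\infty$ if there is none. This quantity can be computed from the data, and Assumption~\ref{as:lin} gives $\kappa(\pi^*)\le\kappa$ by Jensen's inequality. The bonus is
\begin{equation}\label{eq:linbonus}
B(\pi)=\tau\sqrt{\frac{\kappa(\pi)\,(H_\pi+\log(e/\delta))}{nm^\nu}},\qquad
H_\pi=\begin{cases}H(\kappa(\pi))&\text{if $\pi$ is pure},\\H_{\rm mix}&\text{otherwise}.\end{cases}
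\end{equation}

\begin{theorem}\label{thm:linupper}
Let $\nu\in\{1,2\}$ and let Assumption~\ref{as:lin} hold. Put $H_*=H(\kappa)$ if $\pi^*$ is pure, and $H_*=H_{\rm mix}$ otherwise. With probability at least $1-\delta$, Algorithm~\ref{alg} with bonus \eqref{eq:linbonus} satisfies
\[
\Gap(\widehat\pi)\lesssim\tau\sqrt{\frac{H_*+\log(e/\delta)}{Cn}}.
\]
When run with $\delta=1/2$ and $\tau=\sqrt{m^\nu F}$, it satisfies $\E\Gap(\widehat\pi)\lesssim\sqrt{F\kappa H_*/n}$.
\end{theorem}

The proof is in Appendix~\ref{app:lin}. Its main step shows that only $e^{O(H(\kappa))}$ feature vectors arise from well-covered pure policies. With $\nu=1$, Theorems~\ref{thm:linlower} and~\ref{thm:linupper} give the second row of Table~\ref{tab}.

\section{Offline Congestion Game with Game-level Feedback}\label{sec:game}

Taking $\nu=2$ gives the third row of Table~\ref{tab}. Both aggregated types of feedback thus have the same rate once their coefficients are normalized.

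\begin{corollary}\label{cor}
Let $\kappa=m/C_{\rm agent}$ if $\nu=1$, and $\kappa=m^2/C_{\rm game}$ if $\nu=2$. For $n\ge\kappa\ge4100$,
\[
\Risk_\nu^{\rm pure}\asymp F\min\bigg\{1,\sqrt{\frac\kappa n\log\Big(1+m\wedge\frac\kappa F\Big)}\bigg\}.
\]
If also $\kappa\ge F$, then $\Risk_\nu^{\rm pure}\le\Risk_\nu\lesssim\sqrt{m\wedge\log(emn)}\;\Risk_\nu^{\rm pure}$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:linlower} and~\ref{thm:linupper} with $\Gap\le2F$. For the last claim, use $H(\kappa)\ge F\log2$.
\end{proof}

This is consistent with the separation in \citet{jiang}. The matrix $G$ depends on the feedback, so the same joint actions can have finite $\kappa$ at the agent level and violate Assumption~\ref{as:lin} at the game level.

\section{Conclusion}

When a pure NE is covered, we have found the minimax gap up to universal constants for all three types of feedback. With facility-level feedback, coverage of only a mixed NE costs an additional term of order $FC\sqrt m/n$, up to logarithms. The exact logarithms for mixed equilibria remain open, as does the mixed rate under aggregated feedback when $\kappa$ is much smaller than $F$. Our hard instances use rewards that are not monotone in the load, as the model permits. We do not know the exact rates for monotone rewards.

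\appendix

\section{Omitted Proofs in Section~\ref{sec:fac}}\label{app:fac}

We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm, and use the following \emph{weighted union bound}. Suppose that $\|Y_a\|_{\psi_2}\lesssim1$, $h_a\ge0$ and $\sum_ae^{-h_a}\lesssim1$. Then for every $z\ge0$, with probability $1-O(e^{-z})$, we have $Y_a^2\lesssim h_a+z$ for all $a$.

\subsection{The Upper Bound}

\begin{lemma}\label{lem:shape}
Let $q$ be a load law, $h=\|q\|_\infty$ and $s=|\{k:q(k)\ge h/2\}|$. Then $1/(4h)\le s\le2/h$. For every $y>0$, at most $4/h$ loads satisfy $y<q(k)\le2y$. Consequently $\sum_k\sqrt{q(k)}\le14/\sqrt h$.
\end{lemma}
\begin{proof}
A sum of independent Bernoulli variables has a log-concave law, whose superlevel sets are intervals. If $k_0$ is a mode, then $q(k_0\pm s)<h/2$. Log-concavity gives $q(k+s)\le q(k)/2$ for $k\ge k_0$, and symmetrically on the left. So each band $(y,2y]$ contains at most $2s$ values. Summing over dyadic bands gives $1\le4sh$, and clearly $sh/2\le1$. Finally, $\sum_k\sqrt{q(k)}\le(4/h)\sum_{l\ge0}\sqrt{h2^{-l}}$.
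\end{proof}

\begin{lemma}\label{lem:uniform}
Condition on the joint actions and fix $f$. There is a random variable $Z_f\ge1$ with $\E Z_f^2\lesssim1$ such that $|\ip q{\widehat\theta_f-\theta_f}|\le Z_f\beta_f(q)$ for all load laws $q$.
\end{lemma}
\begin{proof}
Drop the index $f$. Put $w_k=1/(N(k)\vee1)$ and $\xi_k=(\widehat\theta(k)-\theta(k))\bm1\{N(k)>0\}$. The $\xi_k$ are independent, centered and sub-Gaussian with variance proxy $w_k$. The error is at most $2\wedge(|\ip q\xi|+\mu(q))$. If $\mu(q)\ge1/32$, this is at most $64\beta(q)$. It remains to bound $|\ip q\xi|$ when $\mu(q)<1/32$.

For an interval $I$, let $w(I)=\sum_{k\in I}w_k$, and let $\xi^*(I)$ be the largest absolute sum of $\xi$ over a subinterval of $I$. The maximal Hoeffding inequality gives $\|\xi^*(I)\|_{\psi_2}\lesssim\sqrt{w(I)}$. With $h=\|q\|_\infty$, put $I_l=\{k:q(k)\ge h2^{-l}\}$. The identity $q=\int_0^h\bm1\{q\ge y\}\,dy$ and the definition of $v$ give
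\begin{equation}\label{eq:layers}
|\ip q\xi|\le\sum_{l\ge1}h2^{-l}\xi^*(I_l),\qquad w(I_l)\le\frac{2^{3l/2}v(q)}{nh^2}.
\end{equation}

\emph{Laws with $v(q)>m$.} There are at most $m^2$ intervals, so $Z'=\max_I\xi^*(I)/\sqrt{w(I)\log(e+m)}$ has a bounded second moment. Since $\sum_l2^{-l/4}<\infty$, \eqref{eq:layers} gives $|\ip q\xi|\lesssim Z'\sqrt{v(q)\log(e+m)/n}\le Z'\beta(q)$.

\emph{Counting the remaining laws.} Fix an integer $g\ge0$ and $V=2^g$. Consider the laws with $v(q)\le V$ and $\mu(q)<1/32$. Let $s=|I_1|$, choose $j$ with $2^j\le s<2^{j+1}$, and let $u$ be the least multiple of $2^j$ in $I_1$. Call $(j,u)$ the \emph{class} of $q$. We claim that only $O(V)$ classes occur.

By Lemma~\ref{lem:shape}, at most $2\mu(q)/h\le s/4$ points of $I_1$ are unobserved. By \eqref{eq:layers}, $w(I_1)\le46s^2V/n$, so at least $s/2$ points of $I_1$ have $w_k\le92sV/n$. Hence at least $2^{j-2}$ points of $I_1$ are \emph{$j$-heavy}, meaning that $N(k)\ge n2^{-j}/(184V)$. These points are at distance less than $2^{j+1}$ from $u$, and any point is that close to at most four multiples of $2^j$. The number of classes is therefore at most
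\[
\sum_{j\ge0}16\cdot2^{-j}\,|\{k:k\text{ is $j$-heavy}\}|
=16\sum_k\ \sum_{j\ge0:\,2^{-j}\le184VN(k)/n}2^{-j}
\le16\sum_k\frac{368VN(k)}n\lesssim V.
\]

\emph{One variable per class.} In class $(j,u)$ we have $2^{-j-3}\le h\le2^{1-j}$. Let $\bar I_l$ be the union of the intervals $I_l$ over the class. Each of these contains $u$ and has weight at most $64\cdot4^j2^{3l/2}V/n$. Their union is covered by two of them, so $w(\bar I_l)$ is at most twice this. For all $q$ in the class,
\[
|\ip q\xi|\le\sum_{l\ge1}2^{1-j-l}\xi^*(\bar I_l)=:\sqrt{V/n}\;Y_{g,j,u},\qquad\|Y_{g,j,u}\|_{\psi_2}\lesssim\sum_l2^{-l/4}\lesssim1.
\]
Level $g$ has $O(2^g)$ classes. By the weighted union bound with weights $g+1$, the variable $Z''=\sup_{g,j,u}Y_{g,j,u}/\sqrt{g+1}$ has a bounded second moment. For $v(q)\le m$, choose $g$ with $v(q)\le2^g<2v(q)$. This gives $|\ip q\xi|\lesssim Z''\beta(q)$. A constant multiple of $1+Z'+Z''$ serves as $Z_f$.
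\end{proof}

\begin{lemma}\label{lem:bonus}
Under Assumption~\ref{as:fac}, every facility $f$ satisfies
\[
\E\max_{i:\,f\in\bigcup\gA_i}\beta_f(q_f^{i,\pi^*})^2\lesssim\frac{C\ell(C)}n+\frac{C^2(1+m_*)}{n^2}.
\]
\end{lemma}
\begin{proof}
Drop $f$ and $\pi^*$ from the notation, and consider only players who can use $f$. A deviation to an action containing $f$ shows that $q^i\le Cd^\rho$. Let $q^-$ and $q^+$ be the load laws of players with the smallest and largest probability of using $f$. We claim that
\[
q^i\le\bar q:=q^-+q^+\quad\text{for every }i.
\]
This is clear if $i$ has one of the two extreme probabilities. Otherwise, let $Y_-,Y_i,Y_+$ be the three players' usage indicators. Then
\begin{align*}
\Pr(Y_-+Y_+=0)&\le\Pr(Y_-+Y_i=0),\\
\Pr(Y_-+Y_+=2)&\le\Pr(Y_i+Y_+=2),\\
\Pr(Y_-\ne Y_+)&\le\Pr(Y_-\ne Y_i)+\Pr(Y_i\ne Y_+).
\end{align*}
Convolving with the contribution of all other players proves the claim. As $\beta$ is monotone, it suffices to bound $\E\beta(\bar q)^2$.

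The laws $q^-$ and $q^+$ are each a mixture of two shifts of one common law, so their maxima are within a factor of two. Lemma~\ref{lem:shape} then gives $\|\bar q\|_\infty^{1/2}\sum_k\sqrt{\bar q(k)}\lesssim1$. For $N\sim\mathrm{Bin}(n,d)$,
\[
\E(N\vee1)^{-2}\le\E\frac6{(N+1)(N+2)}\le\frac6{(nd)^2}.
\]
Since $\bar q\le2Cd^\rho$, Minkowski's inequality yields $\|v(\bar q)\|_{L^2}\lesssim C$. The function $\ell$ is positive, nondecreasing and concave, so $\ell(v)\le\ell(C)(1+v/C)$. Thus $\E[v(\bar q)\ell(v(\bar q))]\lesssim C\ell(C)$.

For $q\in\{q^-,q^+\}$ with maximum $h$, apply Minkowski's inequality and then Lemma~\ref{lem:shape} with $y=2^gC/n$:
\[
\|\mu(q)\|_{L^2}\le\sum_kq(k)e^{-nq(k)/(2C)}\le\frac{4C}{nh}\sum_{g\in\mathbb Z}2^{g+1}e^{-2^{g-1}}\lesssim\frac C{nh}.
\]
The variance of $q$ is at most $m_*/4$, so Chebyshev's inequality gives $1/h\lesssim\sqrt{1+m_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facupper}]
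By Lemma~\ref{lem:uniform} and Cauchy--Schwarz, Lemma~\ref{lem:surrogate} applies with $Z^2=F^{-1}\sum_fZ_f^2$. The bonus depends only on the joint actions. Conditioning on them and then using Lemma~\ref{lem:bonus}, we get
\[
\E\Gap(\widehat\pi)\lesssim\E B(\pi^*)\lesssim\Delta(n):=F\Big(\sqrt{C\ell(C)/n}+C\sqrt{1+m_*}/n\Big).
\]
The stated bound follows from $\Gap\le2F$, from $\ell(C)\asymp\log(1+m\wedge C)$, and from $C/n\le\sqrt{C/n}$ for $n\ge C$.

For the last claim, split the data into an odd number $g\asymp\log(e/\delta)$ of batches of size $\lfloor n/g\rfloor$. (If $n<g$, the claim is trivial.) Minimize the median of the batches' surrogates $\Psi$. By Markov's inequality, each batch has $Z\lesssim1$ and $B(\pi^*)\lesssim\Delta(n/g)$ with probability at least $0.9$. With probability $1-\delta$, more than half of the batches have both properties. Lemma~\ref{lem:surrogate} then shows that the median is $\gtrsim\Gap(\pi)$ at every $\pi$ and $\lesssim\Delta(n/g)$ at $\pi^*$.
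\end{proof}

\subsection{The Lower Bound for Mixed Equilibria}\label{app:mixedlower}

\begin{proof}[Proof of \eqref{eq:lowb}]
If $m$ is bounded or $n>Cm$, the claim follows from \eqref{eq:lowa}. Also, $\Risk_{\rm fac}$ is nonincreasing in $n$. We may thus assume that $m$ is large and $C\sqrt m\le n\le Cm$. Asymptotic notation refers to $m\to\infty$, uniformly in $C$ and $n$.

We first treat one facility. The instance has two windows of rarely observed loads. One window creates a mixed NE, and the data do not reveal which. Put
\[
L=\lceil\log m\rceil,\qquad w=\lfloor\sqrt m/L^3\rfloor,\qquad\gamma=\frac C{2nL^2}\in\Big[\frac1{2mL^2},\frac1{2\sqrt mL^2}\Big].
\]

\emph{Binomial estimates.} For $j\in\{-1,1\}$, let $k_j=\lfloor m/4+jL\sqrt m\rfloor$ and $W_j=\{k_j,\dots,k_j+w-1\}$. Let $q_p$ be the law of $1+\mathrm{Bin}(m-1,p)$. As $p$ moves from $1/4$ to $(k_j-1)/(m-1)$, the value $q_p(k_j)$ increases from $e^{-\Omega(L^2)}$ to $\Omega(m^{-1/2})$. Let $P_j$ be the subinterval on which it lies in $[\gamma/20,\gamma]$.

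Monotonicity and $\partial_p^2\log q_p(k_j)\le-(m-1)$ show that $P_j$ has length $O(m^{-1/2})$. On $P_j$, Cauchy--Schwarz gives $\sum_k|\partial_pq_p(k)|\le\sqrt{(m-1)/(p(1-p))}=O(\sqrt m)$. Therefore
\[
\bar q(k)=\sup_{p\in P_{-1}\cup P_1}\max\{q_p(k),q_p(k+1)\},\qquad0\le k\le m,
\]
has total mass $O(1)$.

Let $p\in P_j$. On $W_j$ we have $q_p(k+1)/q_p(k)=\frac{(m-k)p}{k(1-p)}=1+O(L/\sqrt m)$, so
\begin{equation}\label{eq:flat}
q_p(k)=(1+O(L^{-2}))\,q_p(k_j)\qquad(k_j\le k\le k_j+w).
\end{equation}
By Hoeffding's inequality, $q_p$ gives mass $e^{-\Omega(L^2)}$ to $[k_{-j},k_{-j}+w]$ and mass $e^{-\Omega(m)}$ to loads above $m/2$. In particular, $\bar q\le2\gamma$ on both windows.

\emph{Matching moments.} Draw $l\in[L]$ with probability proportional to $\binom{2L}{L+l}$, and put $U=l^2/L^2$ and $S=(-1)^{l+1}$. The sum $\sum_{l=-L}^L(-1)^l\binom{2L}{L+l}l^{2d}$ vanishes for $0\le d<L$, being a finite difference of order $2L$. By symmetry in $l$,
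\begin{equation}\label{eq:moments}
\E[SU^d]=0\quad(1\le d<L),\qquad2\alpha:=\E S\ge4^{-L}\binom{2L}L\ge\frac1{2\sqrt L}.
\end{equation}
Set $\eta=L^{-2}$ and $\epsilon=\eta\alpha w\gamma/5$. Then $\epsilon\gtrsim C\sqrt m/(nL^8)$, and $\epsilon\ge1/m$ for large $m$.

\emph{The prior.} Draw a uniform sign $J$, and independent copies $(U_k,S_k)$ of $(U,S)$ for the loads in both windows. Put $\sigma_k=-S_k$ on $W_J$ and $\sigma_k=S_k$ on $W_{-J}$. Rewards take values in $\{-1,1\}$. Their means are $\vartheta(k)=\eta(\alpha+\sigma_k)$ on the windows, $\epsilon$ at all other $k\le m/2$, and a single independent uniform sign above $m/2$.

Let $\va^{(k)}$ be the joint action whose users are players $1,\dots,k$. For a window load $k$, the policy $\rho$ gives mass $U_k/n$ to $\va^{(k)}$, and mass $(1-U_k)/n$ to the joint action whose only user is player $k$. Call these two joint actions \emph{pair $k$}. For every other $k$, it gives mass $\bar q(k)/C$ to $\va^{(k)}$. The total is $2w/n+O(1/C)\le1$ if $c_0$ is large, and the remainder is added to $\va^{(0)}$. Since $CU_k/n\ge2\gamma$, we have $\bar q\le Cd^\rho$ everywhere.

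\emph{A covered equilibrium.} Call the draw \emph{typical} if the average of $S_k$ over $W_J$ is within $\alpha/2$ of $2\alpha$. This fails with probability at most $2e^{-w\alpha^2/8}=o(\epsilon)$. For a typical draw, $\sum_{k\in W_J}\vartheta(k)=-\lambda\eta\alpha w$ with $\lambda\in[1/2,3/2]$. By \eqref{eq:flat}, the tail estimates, and $w\gamma=o(1)$, for $p\in P_J$ we have
\[
\ip{q_p}\vartheta=\epsilon\big(1-5\lambda\,q_p(k_J)/\gamma+o(1)\big).
\]
This has opposite signs at the two ends of $P_J$, so it vanishes at some $p^*\in P_J$. If everyone enters with probability $p^*$, all players are indifferent. This is an NE. Its deviations have load distributions bounded by $\bar q$, so Assumption~\ref{as:fac} holds.

\emph{The posterior.} Return to the unconditioned prior. Let $\mathcal E$ be the event that no load above $m/2$ is recorded and that each pair is recorded fewer than $L$ times. Every pair has mass $1/n$, so $\Pr(\mathcal E^c)\le2w/L!+e^{-\Omega(m)}=o(1)$.

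Fix data in $\mathcal E$. Up to a factor free of unknown parameters, the likelihood is a product over window loads $k$ of the factors
\[
U_k^a(1-U_k)^{a'}\,\Pi_k(\sigma_k),\qquad\Pi_k(\sigma)=\prod_{t=1}^a\big(1+r_t\eta(\alpha+\sigma)\big).
\]
Here $a,a'$ count the two members of pair $k$, $a+a'<L$, and $r_1,\dots,r_a$ are the rewards seen at load $k$.
\begin{itemize}
\item If $a\ge1$, then $\E[SU^a(1-U)^{a'}]=0$ by \eqref{eq:moments}. For either value of $J$, the integrated factor is $\frac12\E[U^a(1-U)^{a'}](\Pi_k(1)+\Pi_k(-1))$, and the posterior odds of $\sigma_k$ are $\Pi_k(1)/\Pi_k(-1)=e^{O(\eta L)}$.
\item If $a=0$, the integrated factor again does not depend on $J$, and the posterior mean of $\sigma_k$ given $J$ changes sign with $J$.
\end{itemize}
Thus $J$ remains uniform, and $\E[\sigma_k\mid\mathrm{data}]=O(1/L)=o(\alpha)$. Every window load has posterior mean reward at least $\eta\alpha/2\ge\epsilon$. In the notation of Lemma~\ref{lem:barrier}, $\E[\vartheta^+(k)\mid\mathrm{data}]\ge\epsilon$ for all $k$, while the sign above $m/2$ remains uniform and independent.

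That lemma now gives $\E R\ge\Pr(\mathcal E)\epsilon/16$ for every randomized algorithm. Since $0\le R\le1$, conditioning the prior on typicality leaves $\E R\gtrsim\epsilon$.

\emph{Many facilities.} Give all players the action set $2^\gF$. Draw an independent typical instance for each facility, and take the product of the exploration policies. Assumption~\ref{as:fac} holds facility by facility. For any one facility, the data from the others are independent randomness. The gap is at least the sum of the $F$ average gains, so its expectation is $\gtrsim F\epsilon$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:agent}}\label{app:lin}

Identify actions with their indicator vectors in $\R^\gF$, and let $r$ be the dimension of the span of $\bigcup_i\gA_i$.

\begin{lemma}\label{lem:rank}
If some $\pi$ satisfies $x_i(b,\pi)x_i(b,\pi)^\top\preceq c\Sigma$ for all $i$ and $b\in\gA_i$, with $c>0$, then $r\le c$.
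\end{lemma}
\begin{proof}
Let $P:\R^{\gF\times[m]}\to\R^\gF$ sum over loads, and put $\bar\Sigma=P\Sigma P^\top$. Since $Px_i(b,\pi)=b$, every action satisfies $bb^\top\preceq c\bar\Sigma$. So $b$ lies in the range of $\bar\Sigma$, and $b^\top\bar\Sigma^+b\le c$, where $+$ denotes the pseudoinverse. The inequality extends to the convex hull of the actions.

The matrix $\bar\Sigma$ is an average of matrices $zz^\top$ with $z$ in this hull: $z=a_i^t$ for $\nu=1$, and $z=m^{-1}\sum_ia_i^t$ for $\nu=2$. Hence $r\le\operatorname{rank}\bar\Sigma=\operatorname{tr}(\bar\Sigma^+\bar\Sigma)\le c$.
\end{proof}

\begin{lemma}\label{lem:count}
For $c\ge1$, let $\gX_c$ be the set of all vectors $x_i(b,\pi)$ with $\pi$ pure and $\kappa(\pi)\le c$. Then $|\gX_c|\le e^{11H(c)}$.
\end{lemma}
\begin{proof}
Clearly $|\gX_c|\le(m+1)^F$, so it suffices to show $\log|\gX_c|\le11F\log(1+c/F)$. We may assume that $\gX_c$ is nonempty and $r\ge1$. Then $r\le c\wedge F$ by Lemma~\ref{lem:rank}.

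A vector in an $r$-dimensional subspace is determined by a fixed set of $r$ coordinates. In particular, there are at most $2^r$ distinct actions. Fix an action $b$. Load vectors lie in the span of the actions, so the loads on $b$ are determined by the loads on a fixed set $b'\subseteq b$ with $|b'|\le r$. A member of $\gX_c$ with action $b$ is therefore determined by its restriction $z=(e_{k_f})_{f\in b'}$, where $e_k$ is a standard basis vector of $\R^m$.

Let $\Gamma$ be the principal submatrix of $\Sigma+I/m$ on $b'\times[m]$. Then $z^\top\Gamma^{-1}z\le c$. A facility has just one load in each round, so $\Gamma_{ff}$ is diagonal, with entries
\[
s_k=\Big(\frac km\Big)^\nu\frac{N_f(k)}n+\frac1m,\qquad\sum_ks_k\le2.
\]
Order the facilities of $b'$. Every Schur complement is dominated by the corresponding diagonal block. Block Cholesky factorization therefore gives linear maps $T_f$ such that
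\begin{equation}\label{eq:chol}
z^\top\Gamma^{-1}z\ge\sum_{f\in b'}\|z_f-T_fz_{<f}\|^2_{\Gamma_{ff}^{-1}}.
\end{equation}
Given $y\in\R^m$, let $e_{k_0}$ be the basis vector closest to $y$ in the $\Gamma_{ff}^{-1}$-norm. For $k\ne k_0$, the distance from $e_k$ to $y$ is at least half the distance from $e_k$ to $e_{k_0}$, and hence at least $1/(2\sqrt{s_k})$. For every $\alpha>0$, it follows that
\[
\sum_k\exp\big(-\alpha\|e_k-y\|^2_{\Gamma_{ff}^{-1}}\big)\le1+\sum_ke^{-\alpha/(4s_k)}\le1+\frac8\alpha.
\]
Sum $\exp(-\alpha z^\top\Gamma^{-1}z)$ over all choices of $(k_f)_{f\in b'}$, using \eqref{eq:chol} and starting from the last facility. The total is at most $(1+8/\alpha)^r$. Each admissible $z$ contributes at least $e^{-\alpha c}$. Taking $\alpha=r/c$ and summing over $b$, we get
\[
\log|\gX_c|\le r\log2+r+r\log(1+8c/r)\le11r\log(1+c/r)\le11F\log(1+c/F).
\]
The last two steps use $r\le c$ and $r\le F$, respectively.
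\end{proof}

The next lemma is a form of the Fourier sparsity found by \citet{dks}. We include a proof.

\begin{lemma}\label{lem:fourier}
For $L\ge1$, there are at most $m^2$ subspaces of $\R^m$, each of dimension at most $7L$, such that every load law is within Euclidean distance $5e^{-L}$ of one of them.
\end{lemma}
\begin{proof}
For each interval $I\subseteq[m]$, take the vectors that vanish off $I$ and agree on $I$ with a real trigonometric polynomial of period $|I|$ and degree at most $3L$.

Let $q$ have variance $\sigma^2$. By Bernstein's inequality, all but $2e^{-L}$ of its mass lies in an interval $I\subseteq[m]$ with $M=|I|\le3\sigma\sqrt L+3L$. Fold $q$ onto $I$ modulo $M$ to obtain $\widetilde q$. Then $\|q-\widetilde q\|_2\le4e^{-L}$. If $M\le6L$, the vector $\widetilde q$ is already in the subspace.

Otherwise $M\le6\sigma\sqrt L$. For $|j|\le M/2$, the $j$th discrete Fourier coefficient of $\widetilde q$ is the characteristic function of $q$ at $2\pi j/M$. Its modulus is at most
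\[
\exp\big(-\sigma^2(1-\cos(2\pi j/M))\big)\le\exp(-8\sigma^2j^2/M^2).
\]
For $|j|>3L$ this is at most $e^{-2L}$. By Parseval's identity, deleting these frequencies moves $\widetilde q$ by at most $e^{-2L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linupper}]
Put $\zeta=\tau^{-1}W^{-1/2}\sum_tX_t^\top\eta_t$. Independence and $G\preceq W$ give $\E e^{\ip u\zeta}\le e^{\|u\|^2/2}$. Also $\widehat\theta-\theta=\tau W^{-1/2}\zeta-W^{-1}\theta/(mF)$. Since $\|\theta\|^2\le mF$ and $W\succeq I/(mF)$, every vector $x$ satisfies
\begin{equation}\label{eq:ridge}
|\ip x{\widehat\theta-\theta}|\le\tau|\ip{W^{-1/2}x}\zeta|+\|x\|_{W^{-1}}.
\end{equation}
We claim that for each $z\ge0$, with probability $1-O(e^{-z})$,
\begin{equation}\label{eq:claim}
|\ip{W^{-1/2}x}\zeta|\lesssim\|x\|_{W^{-1}}\sqrt{H_\pi+z}\qquad\text{for all }x=x_i(b,\pi)\text{ with }\kappa(\pi)<\infty.
\end{equation}

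\emph{Pure policies.} Let $c_x$ be the least $c$ with $x\in\gX_c$. We have $H(2c)\le2H(c)$, and $H(c)\ge\log(1+c)$ for $c\le mF$. By Lemma~\ref{lem:count}, if $2^g\le mF$, the vectors with $c_x\in[2^g,2^{g+1})$ contribute at most $e^{-H(2^g)}\le2^{-g}$ to $\sum_xe^{-23H(c_x)}$. There are at most $(m+1)^F$ vectors with $c_x>mF$, and together they contribute at most one. Apply the weighted union bound with weights $23H(c_x)$. Since $c_x\le\kappa(\pi)$, this proves \eqref{eq:claim} for pure policies.

\emph{Mixed policies.} For a fixed subspace of dimension $d$, a $1/2$-net of its unit sphere shows that the projection of $\zeta$ has norm $\lesssim\sqrt{d+z}$ with probability $1-e^{-z}$. The vector $\zeta$ lies in the range of $G$, whose dimension is at most $m(F\wedge n)$. With probability $1-e^{-z}$, therefore,
\begin{equation}\label{eq:whole}
\|\zeta\|\lesssim\sqrt{m(F\wedge n)+z}.
\end{equation}
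This proves \eqref{eq:claim} if $m\le\log(emn)$ or $F\ge mn$.

Otherwise, apply Lemma~\ref{lem:fourier} in each facility block with $L=4\log(emn)$. We obtain at most $m^{2F}$ subspaces of dimension at most $7FL$, and every $x=x_i(b,\pi)$ is within $5e^{-L}\sqrt F$ of one of them, say $U$. Let $P_U$ be the orthogonal projection onto $W^{-1/2}U$. By a union bound, with probability $1-e^{-z}$ all these projections satisfy $\|P_U\zeta\|\lesssim\sqrt{FL+z}$.

A nonzero $x$ has $\|x\|\ge m^{-1/2}$, and the eigenvalues of $W$ lie in $[1/(mF),2nm^2F]$. For $y=W^{-1/2}x$, using $F<mn$, we obtain
\[
\frac{\|y-P_Uy\|}{\|y\|}\le5\sqrt2\,e^{-L}m^2F^{3/2}n^{1/2}\le m^{-1/2}.
\]
Together with \eqref{eq:whole}, this gives
\[
|\ip y\zeta|\le\|y\|\big(\|P_U\zeta\|+m^{-1/2}\|\zeta\|\big)\lesssim\|y\|\sqrt{FL+z}.
\]
As $FL=4H_{\rm mix}$ in this case, \eqref{eq:claim} follows.

\emph{The gap.} For $x=x_i(b,\pi)$, we have $xx^\top\preceq\kappa(\pi)W/(nm^\nu)$, so $\|x\|_{W^{-1}}^2\le\kappa(\pi)/(nm^\nu)$. Recall that $\tau\ge1$ and $H_\pi\ge\log2$. By \eqref{eq:ridge} and \eqref{eq:claim}, the least admissible $Z$ in Lemma~\ref{lem:surrogate} satisfies
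\[
Z^2\lesssim1+\frac z{\log(e/\delta)}\qquad\text{with probability }1-O(e^{-z}).
\]
Thus $Z\lesssim1$ with probability $1-\delta$, and $\E Z^2\lesssim1$. Finally, $\kappa(\pi^*)\le\kappa=m^\nu/C$ gives $B(\pi^*)\le\tau\sqrt{(H_*+\log(e/\delta))/(Cn)}$. Both assertions follow from Lemma~\ref{lem:surrogate}.
\end{proof}

\end{document}
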